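# Rigorous Critical Properties of the Spin-1 Antiferromagnetic Heisenberg Chain with Bond Alternation and Easy-Plane Single-Ion Anisotropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $S=1$ antiferromagnetic Heisenberg ring with bond alternation $\delta$ and single-ion anisotropy $D\ge0$ is studied by exact inequalities. We prove that a connected set of critical points joins the two axes of the $(\delta,D)$ plane and separates the Haldane phase from the dimer and large-$D$ phase. The level crossings of the twisted boundary condition method accumulate only at critical points, and they approach every point of the common boundary of the two phases. Connected correlations decay at least as fast as $r^{-2/7}$. The gap, minimized over the ring size, is at most of order $d^{7/13}$ at distance $d$ from the critical set. No field theory is assumed. If the critical theory is Gaussian, the inequalities also give $1\le K<7/2$ and $2/3\le\nu<4$.

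**Keywords:** Heisenberg chain, Haldane phase, large-$D$ phase, dimer phase, twisted boundary condition, reflection positivity, Lee–Yang theorem

## §1. Introduction

Antiferromagnetic Heisenberg chains of integer spin were predicted by Haldane to have an excitation gap [1]. For $S=1$, the Haldane state is destroyed both by bond alternation and by easy-plane single-ion anisotropy. Neither transition has a local order parameter.

Tonegawa *et al.* obtained the phase diagram with both perturbations numerically [2]. Chen, Hida and Sanctuary [3] refined it for $D\ge0$ by the twisted boundary condition method of Kitazawa and Nomura [4]. From rings of up to 16 sites they found a Gaussian line from $(\delta,D)\simeq(0.260,0)$ to $(0,0.968)$. Along it, the Luttinger liquid parameter $K$ rises from 1 to 2.642 and the gap exponent $\nu$ from $2/3$ to 1.473. Calculations on much longer chains support these values at $\delta=0$ [5].

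Much less has been proved. OpenAI established the gap at $\delta=D=0$ by a computer-assisted purity argument [6]. Lu [7] and Richards-Smith [8] applied the method at or near a few other points. Tasaki showed that the Heisenberg point has a nontrivial twist index [9, 10, 11]. This forces some transition on the axis $\delta=0$, but that transition could be a gap closing, a symmetry breaking or a discontinuity [9]. These works do not establish a critical line, the convergence of the method of ref. [4], or bounds on the exponents.

In this paper we prove results of all three kinds for $D\ge0$. The main step is a finite size criterion: a gap of order $\ln N/N$ on one ring implies a gap on all rings, for all couplings in a neighbourhood of controlled size. It resembles Knabe's criterion [12], which requires a frustration-free Hamiltonian.

The model is defined and the results are derived in §2. A summary and a comparison with the numerical values are given in §3.

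## §2. Analytical Results

### 2.1 Model Hamiltonian

We consider rings of even length $N\ge4$ with

$$
H=\sum_{l=1}^{N}J_l\,\mathbf S_l\cdot\mathbf S_{l+1}+D\sum_{l=1}^N(S_l^z)^2,\qquad J_l=1-(-1)^l\delta, \tag{2.1}
$$

where $g=(\delta,D)\in\Omega=[0,1]\times[0,\infty)$. The magnetization is $M=\sum_lS^z_l$. Positive constants $C,c$ may change from line to line. They are independent of $N$, and of $g$ in any bounded part of $\Omega$.

Let $E_N$ and $E_N+\gamma_N$ be the two lowest eigenvalues, counted with multiplicity. The uniform gap and the critical set are

$$
\Delta(g)=\inf_N\gamma_N(g),\qquad \mathcal C=\{g\in\Omega:\Delta(g)=0\}. \tag{2.2}
$$

Put $k_l=S^x_lS^x_{l+1}+S^y_lS^y_{l+1}$. The twisted Hamiltonian $H^{\rm tw}$ is obtained by reversing the sign of $k_N$. It commutes with the spin reversal $T$, which sends each $S^z$ eigenstate $|m\rangle$ to $|-m\rangle$. Let $E_N^\pm$ be its lowest levels with $M=0$ and $T=\pm1$, and put

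$$
s_N=E_N^--E_N^+,\qquad E_N^{\rm tw}=\min(E_N^+,E_N^-). \tag{2.3}
$$

The finite size transition points of ref. [3] are the zeros of $s_N$.

We have $\|k_l\|=\sqrt2$. Coupling $\mathbf S_l+\mathbf S_{l+2}$ to spin 0, 1 or 2 gives $\|k_l+k_{l+1}\|=\sqrt6$. The triangle inequality then gives

$$
\tfrac12\big\|J_lJ_{l+1}^2k_l+J_{l+1}J_l^2k_{l+1}\big\|\le\rho(\delta):=(1-\delta^2)\Big[(1-\delta)\tfrac{\sqrt6}{2}+\sqrt2\,\delta\Big]. \tag{2.4}
$$

Here $\rho(\delta)<\rho_*:=1.233$. We set $K_*=\pi\sqrt{\rho_*}$, so that $K_*<7/2$.

We shall prove the following statements.

**(I) Phase diagram.** The set $\mathcal C$ is compact. The origin lies in one component of $\Omega\setminus\mathcal C$, the Haldane phase. The line $\delta=1$ and the region of large $D$ lie together in a different component, the trivial phase. A connected subset of $\mathcal C$ joins the two axes and separates these phases.

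**(II) Twisted levels.** At every zero of $s_N$,

$$
2/N\le\gamma_N<33/N. \tag{2.5}
$$

For large $N$, the zeros contain a connected set joining the two axes. Their maximal distance from $\mathcal C$ tends to zero. Every common boundary point of the two phases is a limit of zeros of $s_N$.

**(III) Critical behaviour.** For every $g$, ground state correlations of observables of fixed size and norm at distance $r$ obey

$$
|\langle OO'\rangle-\langle O\rangle\langle O'\rangle|\le Cr^{-2/7}. \tag{2.6}
$$

The uniform gap obeys

$$
\Delta(g)\le C\,{\rm dist}(g,\mathcal C)^{7/13}. \tag{2.7}
$$

With $\varepsilon_\infty=\lim E_N/N$, every point of $\mathcal C$ satisfies, for large $N$,

$$
\frac2N\le\gamma_N\le\frac{C\ln N}{N},\qquad N\varepsilon_\infty-E_N\ge\frac{c}{N\ln N}. \tag{2.8}
$$

**(IV) Luttinger liquid parameter.** For every $g$ and $N$, the first excited level contains a state of odd $M$, and

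$$
K_N:=2\sqrt{(E_N^{\rm tw}-E_N)/\gamma_N}\le\pi\sqrt{\rho(\delta)}<7/2. \tag{2.9}
$$

### 2.2 Transfer matrix

We use the transfer matrix of refs. [6, 7]. In the Cartesian basis the matrices $G^a=iS^a$ are real, and $\mathbf S_l\cdot\mathbf S_{l+1}=-\sum_aG^a_lG^a_{l+1}$.

Divide the inverse temperature $\beta$ into Trotter steps of length $\epsilon$. Each step consists of the odd bonds, the even bonds and the factors $e^{-\epsilon D(S^z_l)^2}$. A bond factor is $\sum_\alpha A^\alpha\otimes A^\alpha$, with $A^0=1$ and $A^a=\sqrt{\epsilon J_l}\,G^a$.

Fix the sequences of labels $\alpha$ on the odd and the even bond adjacent to a site, and take the trace over that site. This defines a real matrix $X$, the same for all sites. Hence

$$
Z_N(\beta)={\rm Tr}\,e^{-\beta H}=\lim_{\epsilon\to0}{\rm Tr}\,V^{N/2},\qquad V=XX^{\rm t}\ge0. \tag{2.10}
$$

Inequalities derived from the eigenvalues $t_i\ge0$ of $V$ pass to the limit $\epsilon\to0$. In particular, $\ln Z_N$ is convex in $N$, and

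$$
Z_{N'}^{1/N'}\le Z_N^{1/N}\qquad(N'\ge N). \tag{2.11}
$$

*Gaussian domination.* The bound of Dyson, Lieb and Simon [13] holds in the form

$$
{\rm Tr}\exp\Big[-\beta\Big(H+\sum_lJ_lc_l(S^z_l+S^z_{l+1})+\tfrac12\sum_lJ_lc_l^2\Big)\Big]\le Z_N(\beta) \tag{2.12}
$$

for all real $c_l$. Indeed, the added terms amount to shifting $S^z_l$ by $c_l$ in $\frac12J_l(S^z_l+S^z_{l+1})^2$. This changes $X$ at site $l$ to a complex matrix $X_l$. Hölder's inequality bounds the trace by $\prod_l[{\rm Tr}(X_lX_l^\dagger)^{N/2}]^{1/N}$. Complex conjugation reverses the sign of $c_l$, so in each of these traces the shifts cancel across the bonds. This proves (2.12).

The choice $c_l=-b/2$ gives $\langle e^{\beta bM}\rangle_\beta\le e^{\beta Nb^2/8}$. Taking $b=\pm4/N$, we obtain

$$
{\rm Prob}_\beta(M\ne0)\le2e^{-2\beta/N}. \tag{2.13}
$$

Letting $\beta\to\infty$ shows that every level with $M\neq0$ lies at least $2/N$ above $E_N$.

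*Comparison of ring sizes.* Write $H$ as the sum of $N/2$ translates of

$$
h=J_3\mathbf S_3\cdot\mathbf S_4+\tfrac12J_2(\mathbf S_2\cdot\mathbf S_3+\mathbf S_4\cdot\mathbf S_5)+D[(S_3^z)^2+(S_4^z)^2].
$$

Let $O$ be $h$, $\partial_\delta h$ or $\partial_Dh$, and let $O'$ be its translate by $2\lfloor N/4\rfloor$ sites. Denote their connected thermal correlation by $\Gamma_{N,\beta}(O)$.

Inserting $O$ replaces a factor $V^2$ by a matrix $B$ independent of $N$. This matrix is real and symmetric, because $O$ is real and invariant under reflection of its four sites.

In the eigenbasis of $V$, put $o_i=B_{ii}/t_i^2$ for $t_i>0$, and define probabilities $\mu_N(i)\propto t_i^{N/2}$. Then $\langle O\rangle=\sum_i\mu_N(i)o_i$. The numerator of $\langle OO'\rangle$ is $\sum_{ij}B_{ij}^2t_i^pt_j^q$ with $p+q=N/2-4$. Keeping only $i=j$ shows that the variance of $o_i$ under $\mu_N$ is at most $\Gamma_{N,\beta}(O)$.

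We apply the Schwarz inequality with weight $\mu_N$ to $\sum_i\mu_{N'}(i)(o_i-\langle O\rangle_{N,\beta})$. For $N'\ge N\ge12$ this gives

$$
|\langle O\rangle_{N',\beta}-\langle O\rangle_{N,\beta}|^2\le\Gamma_{N,\beta}(O)\,\frac{Z_NZ_{2N'-N}}{Z_{N'}^2}. \tag{2.14}
$$

*Purity criterion.* We recall the argument of refs. [6, 7] with convenient constants. Define the nonnegative quantities

$$
P(N,\beta)=\ln\frac{Z_N(\beta)^2}{Z_N(2\beta)},\qquad Q(N,\beta)=\ln\frac{Z_N(\beta)^2}{Z_{2N}(\beta)},
$$

$$
R(N,\beta)=\ln\frac{Z_N(\beta)^4}{Z_{2N}(2\beta)}=P(2N,\beta)+2Q(N,\beta)=Q(N,2\beta)+2P(N,\beta). \tag{2.15}
$$

Suppose a probability vector has $\sum p_i^2=e^{-x}$ with $x\le1/5$. Then

$$
\sum p_i^4\Big/\Big(\sum p_i^2\Big)^2\ge1-\tfrac12(e^x-1)^2\ge e^{-x^2}.
$$

In this range, therefore, $P(N,2\beta)\le P(N,\beta)^2$ and $Q(2N,\beta)\le Q(N,\beta)^2$.

If $R=R(N,\beta)\le1/14$, it follows that $P(2N,2\beta)\le R^2$ and $Q(N,4\beta)\le R(N,2\beta)\le2R+R^2$. Hence $R(2N,2\beta)\le(2R+R^2)^2+2R^2\le7R^2$. By iteration, $7R(2^kN,2^k\beta)\le2^{-2^k}$.

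For $N\le N'\le2N$, eq. (2.11) gives $P(N',\beta)\le R$, so $e^{-\beta\gamma_{N'}}\le e^R-1\le7R$. Applying this at each scale, we find

$$
R(N,\beta)\le\tfrac1{14}\quad\Longrightarrow\quad\gamma_{N'}\ge\frac{\ln2}{\beta}\quad\text{for all }N'\ge N. \tag{2.16}
$$

### 2.3 Lee–Yang property and low lying levels

Rotate every second spin by $\pi$ about the $z$ axis, and represent each spin by the triplet states of two spins $1/2$. Let $\mathsf P$ project a pair of spins $1/2$ onto $(\uparrow\downarrow+\downarrow\uparrow)/\sqrt2$. An exchange term becomes $1-\sum\mathsf P$, summed over four pairs, and $(S^z_l)^2$ becomes $1-\mathsf P$.

Extend $e^{-\tau H}$ by zero outside the triplet space. Up to a positive factor, it is a limit of products of triplet projectors and operators $1+s\mathsf P$ with $s\ge0$. This is where $D\ge0$ is used.

To an operator $A$ we associate the polynomial $\sum_{I,I'}A_{II'}x^Iy^{I'}$, where $I,I'$ are the sets of up spins and $x^I=\prod_{i\in I}x_i$. We call a polynomial *stable* if it has no zero when all its variables have positive real part.

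The polynomial of $e^{-\tau H}$ is stable. This is a form of the theorem of Asano and of Suzuki and Fisher [14], and we include the short proof. The two kinds of factors have the polynomials

$$
(1+x_1y_1)(1+x_2y_2)+\tfrac s2(x_1+x_2)(y_1+y_2),
$$

$$
\tfrac12[(1+x_1y_1)(1+x_2y_2)+(1+x_1y_2)(1+x_2y_1)].
$$

A zero would make $f(p_1)/f(p_2)$ negative, where $f(p)=(p-q_1)/(p-q_2)$. Here $(p_1,p_2,q_1,q_2)$ is $(x_1,1/y_2,-1/y_1,-x_2)$ in the first case and $(x_1,x_2,-1/y_1,-1/y_2)$ in the second. This is impossible, since $f$ maps the right half plane into a convex set not containing 0.

Summing over a pair of indices replaces $a+bx+cy+dxy$ by $a+d$. After the half planes are mapped to unit discs, this is an Asano contraction evaluated at the boundary point 1. By Hurwitz's theorem, such contractions and limits preserve stability unless the result vanishes identically. This completes the proof.

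We need the following consequence of stability.

**Lemma.** Let $F$ be a stable polynomial with real coefficients, of degree at most one in each variable, containing only terms of even total degree. Divide the variables into two groups, and regard the coefficients as a matrix. Let $F_{\rm o}$ be the part odd in the first group. Then the second singular value satisfies

$$
\sigma_2(F)\le C\|F_{\rm o}\|, \tag{2.17}
$$

where $C$ depends only on the number of variables.

*Proof.* Multiply all variables by $i$. The singular values are unchanged, and we obtain a real polynomial $F(\xi,\eta)$ with no zeros in the product of upper half planes. Such a polynomial satisfies [15]

$$
\mathcal D_{ij}F:=\partial_{\xi_i}F\,\partial_{\eta_j}F-F\,\partial_{\xi_i}\partial_{\eta_j}F\ge0
$$

for real arguments. The polynomial $F(-\xi,\eta)=F-2F_{\rm o}$ satisfies the opposite inequality. Subtracting, we get $0\le\mathcal D_{ij}F\le C\|F\|\|F_{\rm o}\|$ on the unit cube.

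It remains to show that, for $\|F\|=1$, the Euclidean distance from $F$ to the products $f_1(\xi)f_2(\eta)$ is at most $C\max_{ij}\|\mathcal D_{ij}F\|$. This distance bounds $\sigma_2(F)$.

Suppose the claim fails. Then there is a sequence $F_n\to F$ with distances $d_n>0$ and $\mathcal D_{ij}F_n=o(d_n)$. Since $\mathcal D_{ij}F=-F^2\partial_{\xi_i}\partial_{\eta_j}\ln|F|$ vanishes, $F$ is a product $f_1f_2$, and $d_n\to0$.

Write $F_n$ as its nearest product plus $d_nY_n$, and take a limit $Y$ of the unit vectors $Y_n$. Then $Y$ is orthogonal to every polynomial of the form $\tilde f_1f_2+f_1\tilde f_2$. Linearizing $\mathcal D_{ij}F_n=o(d_n)$ gives $\partial_{\xi_i}\partial_{\eta_j}(Y/F)=0$. Thus, for any point with $F(\xi_0,\eta_0)\ne0$,

$$
Y(\xi,\eta)=Y(\xi,\eta_0)\frac{f_2(\eta)}{f_2(\eta_0)}+\frac{f_1(\xi)}{f_1(\xi_0)}Y(\xi_0,\eta)-\frac{Y(\xi_0,\eta_0)}{F(\xi_0,\eta_0)}F(\xi,\eta).
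$$

So $Y$ itself has that form, and $Y=0$. This is a contradiction. ∎

We first apply the lemma to $e^{-\tau H}$, with the row and column variables as the two groups. Then $F_{\rm o}$ is the block with odd $M$. If $E^{\rm odd}_N$ is its lowest energy, we get $e^{-\tau(E_N+\gamma_N)}\le C_Ne^{-\tau E_N^{\rm odd}}$. Letting $\tau\to\infty$ and using (2.13), we find

$$
\gamma_N=E_N^{\rm odd}-E_N\ge2/N. \tag{2.18}
$$

The ground state $\psi$ is thus unique and has $M=0$. In the rotated basis $H$ has nonpositive off-diagonal elements, so we may take $\psi\ge0$. Then $T\psi=\psi$.

Next let $\varrho$ be the Gibbs state, and let $O,O'$ act on a fixed number of sites. Consider $\mathcal B(O,O')={\rm Tr}(\varrho^{1/2}O\varrho^{1/2}O')$, or $\mathcal B(O,O')=\langle\psi|OO'|\psi\rangle$ for disjoint supports. The values of $\mathcal B$ on matrix units are the coefficients of a stable polynomial, since they arise from $e^{-\tau H}$ by contractions and limits. The number of variables is now independent of $N$. As $\mathcal B(1,1)=1$, the lemma gives

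$$
|\mathcal B(O,O')-\langle O\rangle\langle O'\rangle|\le C\max|\mathcal B(O_1,O_1')|. \tag{2.19}
$$

The maximum is over matrix units on the same supports that change $M$ by an odd number.

In the thermal case, the Schwarz inequality bounds the right side by $C\,{\rm Prob}_\beta(M\text{ odd})^{1/2}\le Ce^{-\beta/N}$. Summing over the terms of $H$ gives

$$
\partial_\beta^2\ln Z_N=\langle H^2\rangle_\beta-\langle H\rangle_\beta^2\le CN^2e^{-\beta/N}.
$$

Integrating twice from $\beta=\infty$, we obtain

$$
0\le w_N(\beta):=\ln Z_N(\beta)+\beta E_N\le CN^4e^{-\beta/N}. \tag{2.20}
$$

The Gibbs state is within $2w_N$ of the ground state in trace norm.

### 2.4 Decay of correlations

We use the imaginary rotations of McBryan and Spencer, applied to quantum systems by Koma and Tasaki [16]. Here the rotation also depends on imaginary time, and (2.12) controls the cost. That a bounded susceptibility excludes order at zero temperature was shown in ref. [17].

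Let $O$ and $O'$ be supported within distance $\ell$ of sites $x$ and $y$, which are a large distance $r$ apart on the ring. Suppose they change $M$ by $q\ge1$ and $-q$. Define

$$
z_x=\sqrt{{\rm dist}(l,x)^2+4\rho_*\tau^2},\qquad u(z)=\frac1{K_*}\max\Big\{0,\ \ln\frac{r}{3\max(z,\ell+2)}\Big\},
$$

$$
\varphi_l(\tau)=u(z_x)-u(z_y),\qquad\theta_l=\tfrac12(J_{l-1}\varphi_{l-1}+J_l\varphi_l),\qquad\Theta(\tau)=\sum_l\theta_lS^z_l.
$$

Then $\theta_{l+1}-\theta_l=\frac12J_{l+1}(\varphi_{l+1}-\varphi_{l-1})$. The Hermitian part of $e^\Theta He^{-\Theta}$ is $H+W$, where

$$
W=\sum_lJ_l[\cosh(\theta_{l+1}-\theta_l)-1]k_l.
$$

The operator $H+W-E_N$ has zero expectation in $\Psi=e^{\Theta}\psi$. Using (2.12) at $\beta=\infty$ with $c_l=-\dot\varphi_l/2$, we get

$$
\frac{d}{d\tau}\ln\|\Psi\|=\langle\dot\Theta-H-W+E_N\rangle_\Psi\le\frac18\sum_lJ_l\dot\varphi_l^2+\|W\|.
$$

We bound $\|W\|$ by grouping the bonds in pairs and using (2.4). Replacing differences by derivatives and sums by integrals causes an error density $O(z^{-3})$. Within a bounded distance of the circles where $u$ has a corner, it is $O(z^{-2})$. The total error is therefore bounded. Integration over $\tau<0$ gives

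$$
\ln\|e^{\pm\Theta(0)}\psi\|\le\int_{\tau<0}\Big[\frac{(\partial_\tau\varphi)^2}{8}+\frac{\rho_*(\partial_l\varphi)^2}{2}\Big]dl\,d\tau+C\le\frac{\ln r}{2K_*}+C. \tag{2.21}
$$

At $\tau=0$ we have $e^{-\Theta}OO'e^{\Theta}=e^{-2qu(0)}OO'$, with $e^{-2qu(0)}\le Cr^{-2/K_*}$. The matrix element of this operator between $e^\Theta\psi$ and $e^{-\Theta}\psi$ is $\langle OO'\rangle$. By (2.21), it is at most $Cr^{-1/K_*}$ in modulus. Equation (2.19) extends the bound to all local observables:

$$
|\langle OO'\rangle-\langle O\rangle\langle O'\rangle|\le Cr^{-1/K_*}. \tag{2.22}
$$

This proves (2.6).

### 2.5 Finite size criterion

Put $\beta_N=30N\ln N$. We show that there are constants $A$, $c$ and $N_0$ such that, for $N\ge N_0$,

$$
\gamma_N(g)\ge\frac{A\ln N}{N},\quad|g'-g|\le\frac{c\,N^{-2+1/(2K_*)}}{\ln N}\quad\Longrightarrow\quad\Delta(g')\ge\frac{\ln2}{\beta_N}. \tag{2.23}
$$

By (2.20), at $\beta\ge\beta_N$ all rings of length at most $2N$ have $w=O(N^{-11})$.

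Let $a_N=N\varepsilon_\infty-E_N$. By (2.10) and (2.11), $a_N$ is convex and nonnegative. It is bounded, since a product of copies of $\psi$ is a trial state for a longer ring. Hence it is nonincreasing, and its second differences $a_N''=a_N-2a_{N+2}+a_{N+4}\ge0$ satisfy

$$
\sum_{N'\ge N}a''_{N'}=a_N-a_{N+2}\le C/N. \tag{2.24}
$$

The definition (2.15) gives

$$
R(N,\beta_N)\le4\beta_Na_N+O(N^{-11}). \tag{2.25}
$$

In the ground states, $\langle h\rangle_{N+2}-\langle h\rangle_N\ge4a_N/[N(N+2)]$. Write $\Gamma_N=\Gamma_{N,\infty}(h)$. Then (2.14) with $N'=N+2$ yields

$$
\frac{a_N}{N^2}\le Ce^{\beta_Na_N''/2}\,[\Gamma_N+w_N(\beta_N)]^{1/2}+O(N^{-11}). \tag{2.26}
$$

Now assume $\gamma_N(g)\ge A\ln N/N$. The exponential clustering theorem [18] applies to a unique ground state with gap at least $\gamma$, where $\gamma\le1$. It bounds connected correlations at distance $r\ge1/\gamma$ by $Ce^{-c\gamma r}$. Thus $\Gamma_N\le CN^{-cA}$. In addition,

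$$
w_N(\beta_N)\le e^{-\beta_N\gamma_N/2}\big(e^{w_N(\beta_N/2)}-1\big)\le Ce^{-15A\ln^2N}.
$$

By (2.24), the exponential factor in (2.26) is at most a fixed power of $N$. For large enough $A$ we therefore get $a_N\le CN^{-2}$. Equation (2.25) then gives $R(N,\beta_N)\le1/28$ at $g$, for large $N$.

Next we vary the couplings. From (2.15),

$$
\partial_gR(N,\beta)=2\beta N\big(\langle\partial_gh\rangle_{2N,2\beta}-\langle\partial_gh\rangle_{N,\beta}\big).
$$

At $\beta=\beta_N$, we may replace $2\beta$ by $\beta$ in the first expectation, with error $O(N^{-11})$. We then use (2.14) with $N'=2N$. By (2.11) and (2.15), $Z_NZ_{3N}/Z_{2N}^2\le e^{Q/2}\le e^{R/4}$. As long as $R\le1/14$, eq. (2.22) therefore gives

$$
|\partial_gR(N,\beta_N)|\le CN^{2-1/(2K_*)}\ln N.
$$

If $c$ is small, $R$ cannot reach $1/14$ on the segment from $g$ to $g'$. Equation (2.16) covers the rings of length at least $N$, and (2.18) covers the shorter ones. This proves (2.23).

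### 2.6 Phase diagram for $D\ge0$

If $\Delta(g)>0$, the hypothesis of (2.23) holds for large $N$. Hence $\mathcal C$ is closed, and $\Delta$ has a positive lower bound on each compact subset of $\Omega\setminus\mathcal C$.

At $\beta=7/D$ and $D\to\infty$, the quantity $R(4,\beta)$ tends, uniformly in $\delta$, to a limit below $32e^{-7}<1/14$. By (2.16), there is a $D_0$ such that $\Delta\ge(D\ln2)/7$ for $D\ge D_0$. Thus $\mathcal C$ is compact. At $\delta=1$ the ring consists of independent dimers, so $\Delta>0$ there as well.

*Bounds on the twisted levels.* Let $U=\exp(i\sum_l\vartheta_lS^z_l)$ with $\vartheta_{l+1}-\vartheta_l=\pi J_{l+1}/N$. This spreads the twist over the ring. In the energy of $U\psi$, the sine terms vanish because $\psi$ is real. All $\langle k_l\rangle$ have the same sign, because $\psi\ge0$ in the rotated basis. Using $1-\cos t\le t^2/2$ and (2.4), we get

$$
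E_N^{\rm tw}-E_N\le\langle U\psi|H^{\rm tw}|U\psi\rangle-E_N\le\frac{\pi^2\rho(\delta)}{2N}. \tag{2.27}
$$

In the rotated basis, $H^{\rm tw}$ differs from $H$ only in the signs of some off-diagonal elements. Hence $\langle f,H^{\rm tw}f\rangle\ge\langle|f|,H|f|\rangle$ for real $f$, where $|f|$ is taken componentwise. In particular, $E_N^{\rm tw}\ge E_N$.

Let $f_1,f_2$ be real orthonormal eigenvectors for the two lowest twisted levels with $M=0$. Put $f_\alpha=f_1\cos\alpha+f_2\sin\alpha$. The average of $\langle\psi,|f_\alpha|\rangle$ over $\alpha$ is

$$
\frac2\pi\big\langle\psi,(f_1^2+f_2^2)^{1/2}\big\rangle\le\frac{2\sqrt2}{\pi}.
$$

For some $\alpha$, the unit vector $|f_\alpha|$ therefore has weight at least $1-8/\pi^2$ on the excited states of $H$. The second twisted level thus satisfies

$$
E_N^{{\rm tw},2}-E_N\ge(1-8/\pi^2)\,\gamma_N. \tag{2.28}
$$

At a zero of $s_N$ the two lowest twisted levels coincide. Equations (2.27) and (2.28) then give $N\gamma_N\le\pi^2\rho_*/[2(1-8/\pi^2)]<33$. Together with (2.18), this proves (2.5).

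It follows that, for large $N$, $s_N$ has no zero in a given compact subset of $\Omega\setminus\mathcal C$, and none in $D\ge D_0$. The maximal distance of its zeros from $\mathcal C$ therefore tends to zero.

*The sign of $s_N$.* At $\delta=1$ we have $H^{\rm tw}=H$, so $s_N>0$. By continuity, $s_N>0$ also on the line $D=D_0$ for large $N$.

At the origin we use known results. Define the Lieb–Schultz–Mattis operator [19]

$$
U_L=\exp\Big[-2\pi i\sum_{l\ge1}\min(l/L,1)S^z_l\Big].
$$

The gap of long even rings is bounded below [6], so $\Delta(0,0)>0$. Their ground states converge locally to a state $\omega$, which is also the limit of open chains with suitable boundary fields [11]. That limit satisfies $\omega(U_L)\to-1$ as $L\to\infty$ [9, 10].

On the ring, $\zeta(L)=\langle\psi|U_L|\psi\rangle$ is continuous in $L\in[1,N]$, and it is real by spin reversal. The usual twist estimate gives $\Delta\,[1-\zeta(L)^2]\le C/L$. Choose a large fixed $L_0$ with $\omega(U_{L_0})<0$. Then $\zeta$ cannot vanish on $[L_0,N]$, so $\zeta(N)=-1+O(1/N)$ for large $N$. This continuity argument is due to Tasaki [9].

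By (2.27) and (2.28), $U\psi$ has weight $1-O(1/N)$ on the twisted ground state with $M=0$. Since $\langle U\psi|T|U\psi\rangle=\zeta(N)$, that state has $T=-1$. Thus $s_N(0,0)<0$ for large $N$.

*The phase boundary.* In the rectangle $[0,1]\times[0,D_0]$, the zeros of $s_N$ separate the origin from the two opposite sides. A rectangle is unicoherent, so a closed connected subset $\Lambda_N$ of these zeros already separates them. In particular, $\Lambda_N$ meets both axes.

A subsequence of the $\Lambda_N$ converges in the Hausdorff metric to a compact connected set $\Lambda\subset\mathcal C$. This set meets both axes, and it meets every path from the origin to the opposite sides. This proves (I).

Each point of the Haldane phase is joined to the origin by a path in $\Omega\setminus\mathcal C$, so $s_N<0$ there for large $N$. In the same way, $s_N>0$ at each point of the trivial phase. Every disc around a common boundary point contains points of both kinds. The segment between them contains a zero of $s_N$ for all large $N$. This completes the proof of (II).

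### 2.7 Critical behaviour on the phase boundary

Let $d={\rm dist}(g,\mathcal C)>0$ be small. Choose the largest $N$ for which the radius in (2.23) is at least $d$. The conclusion of (2.23) fails at the nearest point of $\mathcal C$, so $\gamma_N(g)<A\ln N/N$. Therefore

$$
\Delta(g)\le Cd^{\nu_*}\ln^2(1/d),\qquad\nu_*=\frac1{2-1/(2K_*)}>\frac7{13}. \tag{2.29}
$$

This proves (2.7).

For $g\in\mathcal C$, eq. (2.23) with $g'=g$ gives the upper bound on $\gamma_N$ in (2.8). By (2.16) we also have $R(N,\beta_N)>1/14$. Equation (2.25) then gives $a_N\ge c/(N\ln N)$, which completes the proof of (III).

The correlations on $\mathcal C$ also obey a power law lower bound. By (2.24), $\beta_Na_N''\le1$ for all but $O(\ln L)$ of the even $N\in[L,2L]$. For these sizes, (2.26) gives $\Gamma_N\ge cN^{-6}(\ln N)^{-2}$. For large $L$, the energy correlation across the ring thus satisfies

$$
N^{-7}\le\Gamma_N\le CN^{-2/7}. \tag{2.30}
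$$

Statement (IV) follows from (2.18) and (2.27).

To compare with ref. [3], we now assume, for this paragraph only, that the low lying spectrum at a critical point is Gaussian. In the normalization of ref. [3], the relevant scaling dimensions are:

- $M^2/(2K)$ for the lowest state of magnetization $M$;
- $K/2$ for the states generated by $\cos\sqrt2\phi$ and $\sin\sqrt2\phi$;
- $K/8$ for the twisted ground state.

Equation (2.18) requires $1/(2K)\le K/2$, and it implies $K_N\to K$. Hence

$$
1\le K\le\pi\sqrt{\rho(\delta)}<\frac72,\qquad\frac23\le\nu=\frac1{2-K/2}<4. \tag{2.31}
$$

In particular, $\cos\sqrt2\phi$ is relevant at every Gaussian point. There is no Kosterlitz–Thouless point with $K=4$, and no XY phase with $K>4$.

## §3. Summary and Discussion

For the spin-1 Heisenberg chain with bond alternation and $D\ge0$, the Haldane phase is separated from the common dimer and large-$D$ phase by a connected critical set. On that set the finite size gap is of order $1/N$, up to a logarithm. The level crossings used in ref. [3] accumulate only at critical points and approach the whole common boundary of the two phases.

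Computer-assisted results enter only through the cited properties of the Heisenberg point, which are used in §2.6 to obtain the separation of the phases. The inequalities themselves are analytic. The bound $\gamma_N\ge2/N$ holds throughout $\Omega$. It excludes the exponentially small splittings associated with Néel order or with an ordinary first order transition.

The numerical values $1\le K\le2.642$ and $2/3\le\nu\le1.473$ [3] lie in the range (2.31). The lower bounds equal the values expected at the SU(2) symmetric point $D=0$. At $\delta=0$, the numerical correlation exponent is $1/K\simeq0.378$, compared with the proved lower bound $2/7\simeq0.286$.

Three limitations remain. We have not proved that $\mathcal C$ is a single curve of zero width, and we have not improved the numerical estimate of its position. The exponent $7/13$ refers to $\inf_N\gamma_N$, which we have not identified with the limit of $\gamma_N$. Finally, the Gaussian form of the critical spectrum is assumed in (2.31), although (I)–(IV) do not depend on it. These questions are left for future work.
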